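\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bC}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Central invariants for arbitrary lattice bihamiltonian structures via root systems of their symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semisimple bihamiltonian structures given by arbitrary rational difference operators with a local expansion in the lattice step. We prove that no central invariant $c_i$ of such a structure vanishes, and that $c_i^{-2}$ is a polynomial of degree at most two. If the characteristic polynomial is irreducible, then in a suitable basis of the pencil the $c_i$ are all equal to $\frac1{24}$, or all equal to $\frac1{48\sqrt{u^i}}$. The second case requires an even number of components and a tri-Hamiltonian leading term. No Lax operator is assumed. We also show that, for $n\ge2$, the value $\frac1{24}$ found by Liu, Qu and Wu for the $(n,1)$-type rational reduction of the 2D Toda hierarchy is forced by the dispersionless limit, up to an integer rescaling of the lattice step.
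\end{abstract}

\section{Introduction}

A dispersive deformation of a semisimple bihamiltonian structure of hydrodynamic type is determined, up to Miura-type transformations, by its \emph{central invariants} \cite{LZ,DLZ1,CKS}. These are functions $c_1(u^1),\dots,c_m(u^m)$ of the canonical coordinates, and every choice of them occurs \cite{CPS}. The choice $c_i=\frac1{24}$ is the one attached to topological field theory.

For lattice hierarchies these invariants have been computed one family at a time. The value $\frac1{24}$ was found for the Ablowitz--Ladik hierarchy \cite{LLQZ} and for two of its generalizations \cite{QZ1,ZZL}. Recently Liu, Qu and Wu \cite{LQW} obtained it for the $(n,1)$-type rational reduction of the 2D Toda hierarchy ($(n,1)$-RR2T) \cite{BCRR,QZ2}, for every $n$. Their generating kernels also give this value for the bi-graded Toda and $q$-deformed Gelfand--Dickey hierarchies. All these computations start from explicit operators. The classification results for difference Hamiltonian operators that we know concern low orders and few components \cite{DKVW,CV}.

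In this paper we treat all structures \emph{of lattice type}, with any number of components and of any order (Definition \ref{def:lattice}). In the following statement, the \emph{blocks} are the groups of canonical coordinates over which the leading term splits as a direct product, and $\chi$ is the characteristic polynomial \eqref{chi}.

\begin{thm}\label{thm:main}
No central invariant of a semisimple bihamiltonian structure of lattice type vanishes identically. For each block $I$ there are integers $d_i$, $i\in I$, all in $\{1,2,4\}$ or all in $\{1,3\}$, such that one of the following holds.
\begin{enumerate}
\item[(i)] There are constants $a,b$ with $c_i(u)=\dfrac1{d_i(au+b)}$ for all $i\in I$.
\item[(ii)] There is a polynomial $Q$ of degree one or two, not a square, with $c_i(u)^{-2}=d_i^2\,Q(u)$ for all $i\in I$. In this case $|I|$ is even, and the leading term of the block is part of a tri-Hamiltonian structure.
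\end{enumerate}
If $\chi$ is irreducible, then there is a single block and all $d_i=1$.
\end{thm}

\begin{cor}\label{cor:24}
Suppose that $\chi$ is irreducible. Then in a suitable basis of the pencil either $c_i=\frac1{24}$ for all $i$, or $c_i=\frac1{48\sqrt{u^i}}$ for all $i$, with suitable branches of the roots. If the number of components is odd, the first case holds.
\end{cor}

Both cases occur (Remark \ref{rmk:AL}). Our second theorem extends the result of \cite{LQW} from one lattice structure to all those with the same leading term.

\begin{thm}\label{thm:rigid}
Let $n\ge2$, and consider any bihamiltonian structure of lattice type with the same leading term as that of the $(n,1)$-RR2T. Then all its central invariants equal $\frac{r^2}{24}$ for one positive integer $r$. It is locally Miura equivalent to the structure of the $(n,1)$-RR2T with $\ve$ replaced by $r\ve$. The same holds for the bi-graded Toda hierarchy of type $(n,k)$ with $n+k\ge3$, and for the $q$-deformed Gelfand--Dickey hierarchy of order $n\ge3$.
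\end{thm}

Our approach is to solve $\chi=0$ for the symbol $z$ of the shift operator. The forms $dz/z$ turn out to be parallel for the pencil of metrics and to form a root system, with squared lengths $-\frac1{12c_i}$. Since $z$ is algebraic in the spectral parameter, these lengths are controlled by their poles.

Several ingredients come from earlier work. The roots of $\chi$ are used as Miura invariants in \cite{DLZ2,FL,LPR}. Lemma \ref{lem:transport} is a form of Whitham's conservation of waves \cite{Wh}. The proof of Proposition \ref{prop:roots} uses the Lie algebra on the kernel of a Poisson tensor \cite{We}, which was applied to finite-dimensional pencils in \cite{BI}. Vanishing periods and their reflections are familiar from Frobenius manifolds \cite{Du}. For Drinfeld--Sokolov hierarchies, central invariants were expressed by root lengths in \cite{DLZ2}.

Section 2 contains the definitions. Theorem \ref{thm:main} and Corollary \ref{cor:24} are proved in Section 3, except for the tri-Hamiltonian property, which is left to the appendix. Theorem \ref{thm:rigid} is proved in Section 4, and Section 5 contains some remarks.

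\section{Central invariants and structures of lattice type}

Let $M\subset\bC^m$ be a polydisc with coordinates $v$, which we shrink when needed. All coefficients are holomorphic on $M$. We consider compatible Hamiltonian operators
\begin{equation}\label{P}
\cP_\ell=\sum_{k\ge0}\ve^k\sum_{s=0}^{k+1}A_{k,s;\ell}\,\p_x^{k-s+1},\qquad \ell=1,2,
\end{equation}
where $A_{k,s;\ell}$ is a matrix of differential polynomials of degree $s$. Put
\[
S_\ell(\xi)=\sum_{k\ge0}A_{k,0;\ell}\,\xi^k,\qquad g_\ell=S_\ell(0).
\]
The structure is \emph{semisimple} if $g_1$ is nondegenerate and the roots $u^1,\dots,u^m$ of $\det(g_2-\la g_1)$ are distinct and form coordinates. We work in these canonical coordinates, with $\p_j=\p/\p u^j$. Then
\[
g_\la:=g_2-\la g_1=\diag\big(f^j(u^j-\la)\big).
\]
Let $(\,,\,)$ be the pairing of covectors given by $g_\la$, and $\nabla$ its Levi-Civita connection. The leading term of $\cP_\la=\cP_2-\la\cP_1$ sends a covector $a(x)$ to $g_\la\nabla_xa$. For $i\ne j$ we have
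\begin{equation}\label{offdiag}
\nabla_i\alpha_j=\p_i\alpha_j+\tfrac12(\p_i\log f^j)\,\alpha_j+\tfrac12(\p_j\log f^i)\,\alpha_i .
\end{equation}
Call $i\neq j$ adjacent if $\p_if^j\ne0$ or $\p_jf^i\ne0$. The connected components of this graph are the \emph{blocks}.

The \emph{characteristic polynomial} is
\begin{equation}\label{chi}
\chi=\det\big(S_1^{-1}S_2-\la\big).
\end{equation}
It is even in $\xi$, because $S_\ell(-\xi)=S_\ell(\xi)^T$. Its roots are therefore even series
\begin{equation}\label{roots}
\la_i(\xi)=u^i+3c_if^i\xi^2+O(\xi^4),\qquad 1\le i\le m.
\end{equation}
The $c_i$ are the central invariants, and $c_i$ depends only on $u^i$ \cite{DLZ1,DLZ2,FL}.

Let $\Lambda=e^{\ve\p_x}$. A \emph{lattice function} is a function of finitely many shifts $\Lambda^sv$, holomorphic near the diagonal and expanded in $\ve$.

\begin{defn}\label{def:lattice}
A \emph{lattice operator} is obtained from lattice functions and $\Lambda^{\pm1}$ by finitely many sums, products, and inversions of operators whose $\ve^0$ term does not vanish. The structure \eqref{P} is \emph{of lattice type} if the entries of $\ve\cP_1$ and $\ve\cP_2$ are lattice operators.
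\end{defn}

This notion does not depend on the coordinates on $M$. It covers all finite difference operators of the form \eqref{P}. It also covers the structures in \cite{LQW}, whose only denominator is $1+\Lambda+\dots+\Lambda^{n-1}$.

Write $z=e^\xi$, so that $\ve\p_x$ acts on $z^{x/\ve}$ as multiplication by $\xi$. For a lattice operator there is a polynomial $D(z)$, with holomorphic coefficients and $D(1)\ne0$, which has the following property.
\begin{quote}
(R) At constant $v$, take the $s$-th variation of the operator in directions proportional to $z_1^{x/\ve},\dots,z_s^{x/\ve}$, and apply it to $z_0^{x/\ve}$. The result is $(z_0\cdots z_s)^{x/\ve}$ times a Laurent polynomial, divided by a product of factors $D(z_0\prod_{j\in J}z_j)$ with $J\subset\{1,\dots,s\}$.
\end{quote}
This follows by induction from the Leibniz rule and $(A^{-1})'=-A^{-1}A'A^{-1}$. In particular, for a structure of lattice type,
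\[
R(z)=R_2(z)-\la R_1(z):=\xi\,(S_2-\la S_1)
\]
and $\chi=\chi(\la,z)$ are rational in $z$. Irreducibility of $\chi$ is understood over $\bK(z)$, where $\bK$ is the algebraic closure of the field of meromorphic functions on $M$. The derivations $\p_j$ extend uniquely to $\bK$, and their common kernel is $\bC$.

\section{Central invariants of lattice bihamiltonian structures}

In this section $(\cP_1,\cP_2)$ is semisimple and of lattice type.

\subsection{Transport of the characteristic roots}

Put $\Pi=\ve\cP_\la$. For covectors $a(x),b(x)$ independent of the fields, define
\[
B(a,b)=\frac{\delta}{\delta u}\int a\cdot\Pi b\,dx .
\]
The Jacobi identity says that $\sum_{\rm cyc}\int B(a,b)\cdot\Pi c\,dx=0$. Varying it in $c$ and in $u$ gives
\begin{gather}
\Pi B(a,b)=\Pi'[\Pi b]\,a-\Pi'[\Pi a]\,b,\label{J1}\\
\sum_{\rm cyc}\Big(B\big(B(a,b),c\big)+B(a,b)'[\Pi c]\Big)=0,\label{J2}
\end{gather}
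where $'[y]$ is the variation in the direction $y$. At constant $u$ we write
\[
B(az^{x/\ve},bw^{x/\ve})=T(z,w)(a,b)\,(zw)^{x/\ve}.
\]
By (R), $T$ is rational in $z$ and $w$.

\begin{lem}\label{lem:transport}
For each $i$ there is a series $\omega_i=\sum_k\omega_i^k(u,\xi)\,a_k$ such that, at $\la=\la_i$, the map $T(1,e^\xi)(a,\cdot)$ acts on $\ker(S_2-\la_iS_1)$ as multiplication by $\omega_i$, and
\begin{equation}\label{transport}
\sum_j(g_\la\nabla_xa)^j\big|_{\la=\la_i}\,\p_j\la_i=\p_\xi\omega_i\,\p_x\la_i-\p_\xi\la_i\,\p_x\omega_i .
\end{equation}
\end{lem}

\begin{proof}
Write operators as $\sum_s\ve^s\sigma_s(\ve\p_x)$, where the coefficients of the power series $\sigma_s(\xi)$ have differential degree $s$ in $u$ and $a$. We call $\sigma_0$ the principal symbol. Symbols compose by $\sigma\circ\tau=\sigma\tau+\ve\,\p_\xi\sigma\,\p_x\tau+\cdots$.

Let $\p_X$ be the evolutionary derivation given by $X=\cP_\la a$. Then \eqref{J1} reads
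\begin{equation}\label{Lie}
\ve\,\p_X\Pi=\mathcal A\,\Pi-\Pi\,\mathcal B,\qquad \mathcal Ay=\Pi'[y]a,\quad \mathcal Bb=B(a,b).
\end{equation}
The principal symbol of $\mathcal B$ is $T(1,e^\xi)(a,\cdot)$.

Since the $u^j$ are distinct, there are invertible matrix series $E(\xi),F(\xi)$ with
\[
E\,(S_2-\la S_1)\,F=\diag(\la_j-\la).
\]
Regard $E,F$ as operators, and replace $\Pi,\mathcal A,\mathcal B$ by
\[
E\Pi F,\qquad (E\mathcal A+\ve\p_XE)E^{-1},\qquad F^{-1}(\mathcal BF-\ve\p_XF).
\]
Equation \eqref{Lie} still holds and is polynomial in $\la$. Its $\ve^0$ part gives, for the new principal symbols,
\[
(\mathcal A_0)_{jk}(\la_k-\la)=(\la_j-\la)(\mathcal B_0)_{jk}.
\]
Hence $(\mathcal A_0)_{ii}=(\mathcal B_0)_{ii}=:\omega$, and for $j\ne i$ the entries $(\mathcal A_0)_{ij}$ and $(\mathcal B_0)_{ji}$ vanish at $\la=\la_i$. This proves the first claim, with $\omega_i=\omega|_{\la=\la_i}$.

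Now take the $(i,i)$ entry of the $\ve^1$ part at $\la=\la_i$. The terms containing the undifferentiated principal symbol of $\Pi$ vanish. The two terms containing its first correction cancel. After division by $\xi$, what remains is \eqref{transport} with the derivatives of $\omega$ taken at fixed $\la$. Passing from $\omega$ to $\omega_i$ adds two terms with $\p_\la\omega$, and these cancel.
\end{proof}

\begin{prop}\label{prop:flat}
For each $i$ we have $c_i\not\equiv0$. On $\bK(\!(\xi)\!)$ put
\[
\theta_j=-\frac{\p_j\la_i}{\p_\xi\la_i},\qquad D_j=\p_j+\theta_j\p_\xi,
\]
so that $D_j$ is the derivative at fixed $\la=\la_i$. Then, with these derivatives, $\theta=\sum_j\theta_j\,du^j$ satisfies
\begin{equation}\label{flat}
\nabla\theta=0,\qquad \omega_i=(\theta,a),\qquad (\theta,\theta)=-\frac1{12\,c_i(\la)} .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\la_i\equiv u^i$, and take $a=du^i$. Then $(g_\la\nabla_xa)^i=\frac12\p_x\big(f^i(u^i-\la)\big)$, so \eqref{transport} gives $\p_\xi\omega_i=\frac12f^i$. But $\omega_i$ is an eigenvalue of a matrix over $\bK(e^\xi)$, and $\xi$ is transcendental over this field. This is a contradiction.

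Thus $\la_i=u^i+\kappa\xi^s+\cdots$ with $\kappa\ne0$ and $s\ge2$. Dividing \eqref{transport} by $-\p_\xi\la_i$ gives
\[
(\theta,\nabla_xa)=\sum_k\omega_i^k\,\p_xa_k+\sum_{j,k}u^j_x\,(D_j\omega_i^k)\,a_k .
\]
The coefficients of $\p_xa_k$ give $\omega_i=(\theta,a)$. The remaining terms then give $\nabla\theta=0$.

We have $\theta_i=-(s\kappa)^{-1}\xi^{1-s}+\cdots$, and $\theta_j=O(\xi)$ for $j\ne i$. Consequently,
\begin{equation}\label{noconst}
\text{a Laurent series in $\xi$ of nonzero order is not killed by $D_i$,}
\end{equation}
because $\theta_i\p_\xi$ lowers its order by $s$, while $\p_i$ does not lower it. The series
\[
(\theta,\theta)=-\frac{f^i}{s^2\kappa}\,\xi^{2-s}+\cdots
\]
is killed by $D_i$, so $s=2$ and $\kappa=3c_if^i\ne0$. Finally, $(\theta,\theta)+\frac1{12c_i(\la_i)}$ is $O(\xi)$ and is killed by $D_i$. It vanishes by \eqref{noconst}.
\end{proof}

\subsection{The root system}

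Now let $\la$ be an indeterminate. Let $Z$ be the finite set of solutions $z\notin\bK$ of $\chi(\la,z)=0$ in an algebraic closure of $\bK(\la)$. Put
\[
\bL=\bK(\la)(Z),\qquad \cG=\operatorname{Gal}(\bL/\bK(\la)).
\]
The $\p_j$ extend uniquely to $\bL$ with $\p_j\la=0$, and they commute with $\cG$. Elements killed by all $\p_j$ are called constants. The constants of $\bK(\la)$ form $\bC(\la)$.

Every irreducible factor of $\chi$ has some $\la_i$ as a root, and $\la_i\notin\bK$. So for each $z\in Z$ there are an index $i$ and a $\bK$-isomorphism
\[
\bK(\la,z)\to\bK(\la_i,e^\xi),\qquad \la\mapsto\la_i,\quad z\mapsto e^\xi .
\]
By uniqueness of extensions, it takes $\p_j$ to $D_j$. The elements $z$ that occur for a given $i$ form one $\cG$-orbit $Z_i$. This orbit is stable under $z\mapsto z^{-1}$, since $\la_i$ is even. Define
\[
\theta(z)=\sum_j\frac{\p_jz}{z}\,du^j,\qquad \Phi_i=\theta(Z_i),\qquad \Phi=\bigcup_i\Phi_i .
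\]
By Proposition \ref{prop:flat}, each $\alpha\in\Phi$ is parallel and $(\alpha,\alpha)$ is a nonzero constant. Moreover, $-\alpha$ is $\cG$-conjugate to $\alpha$.

\begin{prop}\label{prop:roots}
For $\alpha,\beta\in\Phi$, the number $2(\alpha,\beta)/(\alpha,\alpha)$ is an integer, and
\[
s_\alpha\beta:=\beta-\frac{2(\alpha,\beta)}{(\alpha,\alpha)}\,\alpha\in\Phi .
\]
Thus $\Phi$ is a root system in its $\mathbb Q$-span, possibly non-reduced.
\end{prop}

\begin{proof}
Let $\alpha=\theta(z)$ and $\beta=\theta(w)$. Suppose that $wz^j\in\bK$ for some integer $j$. Then $\beta+j\alpha$ is $\cG$-invariant. Every element of $\Phi$ has $\cG$-average zero, so $\beta=-j\alpha$ and both claims hold.

Otherwise all $wz^j$ are transcendental over $\bK$. Put $V_j=\ker R(wz^j)\subset\bL^m$. The roots of $\chi$ are simple, so $V_j$ is a line if $wz^j\in Z$, and is zero if not. Choose $0\ne e_\pm\in\ker R(z^{\pm1})$ and define
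\[
\rho_\pm=T(z^{\pm1},wz^j)(e_\pm,\cdot)\quad\text{on }V_j,\qquad h=T(z^{-1},z)(e_-,e_+).
\]

At constant $u$ and on exponentials, \eqref{J1} and \eqref{J2} are identities of rational functions. By (R), their denominators are values of $D$ at partial products of the arguments and at their inverses. We take the arguments $z^{-1},z,wz^j$. Each partial product is then $1$ or transcendental over $\bK$, so no denominator vanishes. Identity \eqref{J1} gives $\rho_\pm V_j\subset V_{j\pm1}$, and \eqref{J2} gives
\[
\rho_-\rho_+-\rho_+\rho_-=T(1,wz^j)(h,\cdot)\quad\text{on }V_j .
\]

We compute $h$. By the definition of $B$, we have $h_k=e_-\cdot(\p_kR)\,e_+$, where $\p_k$ acts only on the coefficients of $R$. Since $R(z^{-1})=-R(z)^T$, the covector $e_-$ is a left null vector of $R(z)$. Differentiating $R(z)e_+=0$ in $u^k$ therefore gives
\[
h=-\gamma\,\alpha,\qquad \gamma=e_-\cdot z(\p_zR)\,e_+ .
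\]
Differentiating in $\la$ gives $\gamma\,\p_\la z/z=e_-\cdot R_1(z)e_+$. The right side is nonzero, because $\la$ is a simple root of $\chi$. Hence $\gamma\ne0$.

By Lemma \ref{lem:transport} and \eqref{flat}, the commutator above acts on $V_j$ as $-\gamma(\alpha,\beta+j\alpha)$. Let $-p\le j\le q$ be the maximal interval containing $0$ on which $V_j\ne0$. The sum of these $V_j$ is stable under $\rho_\pm$, so the commutator has trace zero on it. This gives $2(\alpha,\beta)=(p-q)(\alpha,\alpha)$, and $s_\alpha\beta=\theta(wz^{q-p})\in\Phi$.
\end{proof}

We use the following standard facts \cite[Ch.~VI]{Bo}. The irreducible components of $\Phi$ are mutually orthogonal. In a component $\Psi$, the squared lengths are $dN_\Psi$, where $N_\Psi$ is that of a shortest root, and $d$ runs over a subset of $\{1,2,4\}$ or of $\{1,3\}$. The pairing is nondegenerate on the span of $\Psi$, and on this span
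\begin{equation}\label{casimir}
\sum_{\alpha\in\Psi}(\alpha,\beta)\,\alpha=h_\Psi N_\Psi\,\beta .
\end{equation}
Here $h_\Psi$ is a positive rational number depending only on the type of $\Psi$. The group $\cG$ permutes the components, and $\sigma N_\Psi=N_{\sigma\Psi}$ for $\sigma\in\cG$.

\subsection{Central invariants of $(\cP_1,\cP_2)$}

An \emph{expansion at} $t\in\bK\cup\{\infty\}$ is a $\bK(\la)$-embedding of $\bL$ into the Puiseux series in $y=t-\la$, or in $y=1/\la$ if $t=\infty$. The $\p_j$ act on these series through the coefficients and through $\p_jy=\p_jt$, where $\p_j\infty=0$. A series is \emph{regular} if it has no negative powers. An element of $\bL$ that is regular in all expansions lies in $\bK$.

\begin{lem}\label{lem:poles}
In an expansion at $t\notin\{u^1,\dots,u^m\}$, every $\alpha\in\Phi$ is regular. For each expansion at $u^i$ there is $\delta\in\Phi_i$ with
\[
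\delta_i\in y^{-1/2}\,\bK[\![y]\!]^\times,\qquad \delta_j\in y^{1/2}\,\bK[\![y]\!]\quad(j\ne i),
\]
and every parallel form orthogonal to $\delta$ has its components in $\bK[\![y]\!]$.
\end{lem}

\begin{proof}
If $t\in\bC\cup\{\infty\}$, then $\p_jy=0$. Since $z$ is a power of $y$ times a unit, $\theta(z)$ is regular.

For any other $t\notin\{u^1,\dots,u^m\}$, the Christoffel symbols are regular and some $\p_jt$ is nonzero. If $\alpha$ had order $\nu<0$, then $\p_j\alpha$ would have order $\nu-1$. This contradicts $\nabla\alpha=0$.

At $u^i$, inverting \eqref{roots} gives $\xi\in y^{1/2}\bK[\![y]\!]^\times$. Then $\delta=\sum_j\p_j\xi\,du^j$ has the stated form in one expansion. All other expansions at $u^i$ are obtained from this one by $\cG$.

Let $\beta$ be parallel and orthogonal to $\delta$. Split it according to the classes of the exponents modulo $\mathbb Z$. Each part is again parallel and orthogonal to $\delta$. Suppose that a nonzero part $\beta$ has order $\nu\ne0$. Then \eqref{offdiag} gives $\beta_j=O(y^{\nu+1})$ for $j\ne i$. The relation $(\beta,\delta)=0$ now gives $\beta_i=O(y^{\nu+1})$, a contradiction. So every nonzero part has order $0$.
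\end{proof}

In an expansion at $u^i$, every root therefore decomposes as
\begin{equation}\label{split}
\alpha=\frac{(\alpha,\delta)}{(\delta,\delta)}\,\delta+\alpha^\perp,\qquad \alpha^\perp\in\bK[\![y]\!]^m ,
\end{equation}
with a rational coefficient of $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Nonvanishing was shown in Proposition \ref{prop:flat}. Fix a block $I$ and put $\Phi_I=\bigcup_{i\in I}\Phi_i$. Let $i\in I$ and $j\notin I$. For the form $\theta$ of Proposition \ref{prop:flat}, \eqref{offdiag} gives $D_i\theta_j=0$. Since $\theta_j=O(\xi)$, it vanishes by \eqref{noconst}. Thus $\Phi_I$ is supported in $I$. It is orthogonal to the roots of the other blocks, and so it is a union of components.

\emph{Step 1: $\cG$ is transitive on the components of $\Phi_I$.}
Suppose that $\Phi_i$ and $\Phi_j$ lie in different $\cG$-orbits of components, and let $\alpha\in\Phi_i$. Then $\alpha$ is orthogonal to $\Phi_j$. By Lemma \ref{lem:poles} and \eqref{split}, $\alpha_j$ is regular in all expansions, so $\alpha_j\in\bK$. As it is conjugate to $-\alpha_j$, it is zero. Hence $\p_j\la_i=0$, and \eqref{roots} gives $\p_jf^i=0$. By symmetry $\p_if^j=0$. So $i$ and $j$ are not adjacent, which proves the claim.

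\emph{Step 2: $\Phi_I$ has at most two components.}
For a component $\Psi$, put
\[
\Omega^\Psi=\sum_{\alpha\in\Psi}\alpha\otimes\alpha .
\]
In an expansion at $u^i$, the reflection $s_\delta$ preserves $\Psi$, so the cross terms coming from \eqref{split} cancel. Thus $\Omega^\Psi$ is a rational multiple of $\delta\otimes\delta$ plus a regular tensor. The product $\delta_j\delta_k$ is regular for $j\ne k$. Therefore
\[
\Omega^\Psi_{jk}\in\bK\qquad\text{for }j\ne k .
\]

Let $\Psi'$ be another component of $\Phi_I$. It is conjugate to $\Psi$ by Step 1, so $\Omega^\Psi-\Omega^{\Psi'}$ is diagonal. Hence the parallel endomorphism
\[
\beta\longmapsto\sum_{\alpha\in\Psi}(\alpha,\beta)\alpha-\sum_{\alpha\in\Psi'}(\alpha,\beta)\alpha
\]
is a diagonal matrix $\diag(t_j)$. By \eqref{casimir}, it equals $h_\Psi N_\Psi$ on the span of $\Psi$, $-h_\Psi N_{\Psi'}$ on the span of $\Psi'$, and $0$ on their orthogonal complement. In particular the $t_j$ are constants.

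Since this endomorphism commutes with $\nabla$, \eqref{offdiag} gives $(t_j-t_k)\,\p_jf^k=0$. So it is a scalar on the block $I$. It follows that
\[
N_{\Psi'}=-N_\Psi,
\]
and that $\Psi\cup\Psi'$ spans all covectors supported in $I$. There is then no third component, and $|I|=2\operatorname{rank}\Psi$.

\emph{Step 3: the lengths.}
Put $N=N_\Psi$. If $\Phi_I$ is irreducible, then $N$ is a $\cG$-invariant constant, so $N\in\bC(\la)$. If $\Phi_I$ has two components, then $N$ is conjugate to $-N$. In that case $N^2\in\bC(\la)$ and $N\notin\bC(\la)$.

For a shortest root $\alpha\in\Psi$ we have
\[
N=\sum_jf^j(u^j-\la)\,\alpha_j^2 .
\]
By Lemma \ref{lem:poles}, $N$ is regular at every $t\in\bC$ and is $O(\la)$ at infinity. So in the first case $N$ is a polynomial of degree at most one. In the second case $N^2$ is a polynomial of degree at most two which is not a square.

For $\alpha\in\Phi_i\cap\Psi$, write $(\alpha,\alpha)=d_iN$. The number $d_i$ is the same for the whole orbit $\Phi_i$. By \eqref{flat} we obtain (i) with $a\la+b=-12N$, or (ii) with $Q=144N^2$. The tri-Hamiltonian property in (ii) is proved in the appendix.

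Finally, if $\chi$ is irreducible, then $\Phi$ is a single $\cG$-orbit. Hence there is one block, and every root is a shortest root of its component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:24}]
Take the basis $(a\cP_2+b\cP_1,\ a'\cP_2+b'\cP_1)$, with $\Delta=a'b-ab'\ne0$. The roots $\la_i$ become $(a'\la_i+b')/(a\la_i+b)$. By \eqref{roots}, we recover the transformation law of \cite{DLZ1}:
\[
\tilde u^i=\frac{a'u^i+b'}{au^i+b},\qquad \tilde c_i=\frac{au^i+b}{\Delta}\,c_i .
\]
In case (i), use the constants $a,b$ of the theorem and choose $\Delta=24$. In case (ii), $Q$ is a product of two non-proportional factors of degree at most one. Take $au+b$ to be one of them, and $a'u+b'$ a multiple of the other. Then $\tilde c_i^{-2}$ is a constant times $\tilde u^i$, and the multiple can be chosen to make this constant $48^2$.
\end{proof}

\begin{rmk}\label{rmk:AL}
The $(n,1)$-RR2T is an example of case (i). For $n=1$, the operator $\cP_3=\cP_2\cP_1^{-1}\cP_2$ is a third compatible difference operator \cite{LLQZ}. The pair $(\cP_1,\cP_3)$ has characteristic roots $\la_i^2$. By \eqref{roots}, its central invariants are $1/(48\sqrt{\tilde u^i})$, where $\tilde u^i=(u^i)^2$. So case (ii) occurs. By changing the basis in these two examples, one obtains every nonzero polynomial of degree at most two as $c_i^{-2}$.
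\end{rmk}

\section{Rigidity of the $(n,1)$-RR2T and of some other lattice hierarchies}

\subsection{Root systems from generating kernels}

The symbols of the Lax operators of the $(n,1)$-RR2T, the bi-graded Toda hierarchy and the $q$-deformed Gelfand--Dickey hierarchy are, respectively,
\[
L(p)=\frac{p\,(p^n+U_1p^{n-1}+\dots+U_n)}{p-W},\qquad p^n+\sum_{j=-k}^{n-1}V_jp^j,\qquad p^n+\sum_{j=1}^{n-1}U_jp^{n-j}.
\]
Their degrees as rational functions are $n+1$, $n+k$ and $n$.

We use the following results of \cite[Sects.~3 and 4]{LQW}. The canonical coordinates are the values $u^i=L(p_i)$ at the simple zeros of $L'$, and $f^i=p_i^2L''(p_i)$. The kernels $G_\ell=S_\ell(dL(p),dL(q))$ are given by
\begin{align*}
\frac{\xi\,G_1}{X}&=\frac{q\big(L(pz)-L(p)\big)-pz\big(L(q)-L(q/z)\big)}{pz-q},\\
\frac{\xi\,G_2}{X}&=\frac{\big(L(pz)-L(p)\big)\big(L(q)-z^nL(q/z)\big)}{z^n-1}
+\frac{pz\big(L(pz)L(q/z)-L(p)L(q)\big)}{pz-q}.
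\end{align*}
Here $X=\frac{(pz-W)(q/z-W)}{(p-W)(q-W)}$ in the first case, and $X=1$ in the other two. For the bi-graded Toda hierarchy, this is a rearrangement of the formula in \cite{LQW}.

\begin{prop}\label{prop:A}
For each of these structures, $Z$ consists of the ratios $q_a/q_b$, $a\ne b$, of the solutions of $L(q)=\la$, and it is a single $\cG$-orbit. All roots have squared length $-2$, the map $\theta$ is injective on $Z$, and $\Phi$ is of type $A_{\deg L-1}$.
\end{prop}

\begin{proof}
If $L(pz)=L(p)=\la$, the formulas above give $G_2=\la G_1$ for all $q$. The forms $dL(q)$ span the cotangent space. So $\la$ is a root of $\chi$, provided that $dL(p)\ne0$.

Near $p_i$, the equation $L(pe^\xi)=L(p)$ has a formal solution $p=p_i\,e^{-\xi/2+O(\xi^2)}$, and $dL(p_i)=du^i\ne0$. Hence
\[
\la_i=L(p)=u^i+\tfrac18f^i\xi^2+\cdots .
\]
This recovers the value $c_i=\frac1{24}$ of \cite{LQW}. By \eqref{flat}, all squared lengths equal $-2$. It also shows that each $Z_i$ contains a ratio $q_a/q_b$.

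The Galois group of $L(q)=\la$ is transitive. It is generated by the local monodromies at the $u^i$, which are transpositions. So it is the full symmetric group, and each $Z_i$ is the set of all ratios. Finally, $\theta(q_a/q_b)=\theta(q_a)-\theta(q_b)$. By polarization, the pairings of these forms are the negatives of the standard pairings in $A_{\deg L-1}$. In particular the forms are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

In each case $\deg L\ge3$. We mark with a hat the data of a second structure of lattice type with the same leading term.

The last identity in \eqref{flat} can be written as
\begin{equation}\label{eikonal}
\sum_jf^j(u^j-\la_i)(\p_j\la_i)^2=-\frac{(\p_\xi\la_i)^2}{12\,c_i(\la_i)} .
\end{equation}
Write $\la_i=u^i+\sum_{s\ge2}\kappa_s\xi^s$, with $\kappa_2=3c_if^i$. For $s>2$, the coefficient of $\xi^s$ in \eqref{eikonal} expresses $(s-1)f^i\kappa_s$ through $\kappa_2,\dots,\kappa_{s-1}$. Thus $\la_i$ is determined by $c_i$ and the leading term.

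Let $\xi$ and $\hat\xi$ be the inverse series of $\la_i$ and $\hat\la_i$, both in powers of $(u^i-\la)^{1/2}$. Put
\[
r_i(\la)=\big(24\,\hat c_i(\la)\big)^{1/2}.
\]
By Theorem \ref{thm:main}, this is a nonzero algebraic function of $\la$. The inverse series of $\xi/r_i(\la)$ solves \eqref{eikonal} with $\hat c_i$ in place of $c_i$, and has the required coefficient $\kappa_2$. So, for a suitable choice of sign,
\[
\xi=r_i(\la)\,\hat\xi .
\]

Both $z=e^\xi$ and $\hat z=e^{\hat\xi}$ are algebraic over $\bK(\la)$, while $\hat\xi$ is transcendental over it. In the identity
\[
\frac{\p_\la z}{z}=(\p_\la r_i)\,\hat\xi+r_i\,\frac{\p_\la\hat z}{\hat z}
\]
we must therefore have $\p_\la r_i=0$. Comparing residues at a zero of $\hat z$ shows that $r_i$ is rational. We may take $r_i>0$.

Since $\Phi$ is one Galois orbit, it follows that $\hat\Phi_i=r_i^{-1}\Phi$. As $\Phi$ has type $A$ and rank at least two, it contains $\alpha,\beta$ with $(\alpha,\beta)=1$. Apply Proposition \ref{prop:roots} to $\alpha/r_i$ and $\beta/r_j$ in $\hat\Phi$. Both $r_i/r_j$ and $r_j/r_i$ are then integers. So all $r_i$ are equal to one number $r$, and
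\[
\hat\chi(\la,e^\xi)=\chi(\la,e^{r\xi}).
\]

Let $b$ be the denominator of $r$. The left side is rational in $e^\xi$, so $\chi(\la,\zeta z)=\chi(\la,z)$ whenever $\zeta^b=1$. Hence $\zeta Z=Z$. But $\theta(\zeta z)=\theta(z)$, and $\theta$ is injective on $Z$. Therefore $b=1$.

We have shown that $\hat c_i=r^2/24$ with $r$ a positive integer. The original structure with $\ve$ replaced by $r\ve$ has the same leading term and the same central invariants. The two are locally Miura equivalent by the classification theorem \cite{DLZ1,CKS}. \qed

\section{Conclusions and remarks}

A formal deformation can have arbitrary functions as its central invariants. On a lattice, each block allows only one polynomial of degree at most two and finitely many choices of integers. When the characteristic polynomial is irreducible, the value $\frac1{24}$ is universal in a suitable basis, apart from the tri-Hamiltonian case.

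We add two remarks. First, Theorem \ref{thm:main} is an obstruction to discretization. A semisimple structure of hydrodynamic type has $c_i=0$. The two-component Camassa--Holm structure has $c_i=-(u^i)^2/12$ \cite{FL}. Neither is Miura equivalent to a structure of lattice type.

Second, Theorem \ref{thm:main} gives necessary conditions. We have not determined which patterns with some $d_i>1$ are realized. The theorem also does not apply to brackets that remain nonlocal after expansion in $\ve$, since locality is used in Lemma \ref{lem:transport}.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: The third Hamiltonian structure in case (ii)}

Let $I$ be a block in case (ii), and let all indices range over $I$. For functions $\varphi_j(u^j)$, put $g[\varphi]=\diag(\varphi_jf^j)$. Thus $g_1=g[1]$ and $g_2=g[u]$.

We use the standard formulas for diagonal metrics (see \cite{Fe}). The expressions \eqref{offdiag} do not depend on $\varphi$. Neither does the vanishing of the curvature components with three distinct indices. The remaining components $K_{jk}[\varphi]=R^{jk}_{\ \ jk}$ and the contravariant Christoffel symbols are linear in $\varphi$. Besides the equations given by \eqref{offdiag}, a parallel form for $g[\varphi]$ must satisfy $E_j[\varphi](\alpha)=0$, where
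\begin{equation}\label{E}
E_j[\varphi](\alpha)=\varphi_jf^j\p_j\alpha_j+\tfrac12\p_j(\varphi_jf^j)\,\alpha_j-\tfrac12\sum_{k\ne j}\varphi_kf^k(\p_k\log f^j)\,\alpha_k .
\end{equation}

Take $\varphi_j=-1/(12\,d_jc_j)$, which is a branch of $\frac1{12}\sqrt{Q(u^j)}$. Since $Q$ is not a square, $g[\varphi]$ is not a linear combination of $g_1$ and $g_2$. By linearity, it suffices to prove that $K_{jk}[\varphi]=0$. The three metrics then define compatible brackets of hydrodynamic type.

Fix a component $\Psi$ of $\Phi_I$, with $N=N_\Psi$, and let $\alpha\in\Psi$. We claim that
\[
\eta:=E_j[\varphi-N](\alpha)=E_j[\varphi](\alpha)-N\,E_j[1](\alpha)
\]
is regular in every expansion.

At finite $t\notin\{u^1,\dots,u^m\}$, this follows from Lemma \ref{lem:poles} and $\nabla\alpha=0$. At infinity we have $N=O(\la)$, and $E_j[1](\alpha)=\la^{-1}E_j[u](\alpha)=O(\la^{-1})$.

At $t=u^k$ we use \eqref{split}. The part $\alpha^\perp$ gives a regular contribution. The part proportional to $\delta$ occurs only if $\delta\in\Psi$. In that case $N=\varphi_k(\la)$ by \eqref{flat}, so
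\[
\varphi_k(u^k)-N=\varphi_k'\,y+O(y^2).
\]
For $j\ne k$, every term of $E_j[\varphi-N](\delta)$ is then regular. For $j=k$, write $\delta_k=\kappa y^{-1/2}+\cdots$. The only singular contributions come from the first two terms of \eqref{E}. They are $\mp\frac12\varphi_k'f^k\kappa\,y^{-1/2}$, and they cancel. This proves the claim, so $\eta\in\bK$.

Choose $\sigma\in\cG$ with $\sigma\alpha=-\alpha$. It preserves $\Psi$, so it fixes $N$, and $\eta=\sigma\eta=-\eta$. Hence $\eta=0$.

Thus every $\alpha\in\Psi$ is parallel for $g[\varphi-N]$. This metric is nondegenerate, because $N\notin\bK$. It follows that $K_{jk}[\varphi-N]\,\alpha_j=0$. By Step 1, for each $j\in I$ there is $\alpha\in\Psi\cap\Phi_j$, and it has $\alpha_j\ne0$. Therefore
\[
K_{jk}[\varphi]=N\,K_{jk}[1]=0 ,
\]
which completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
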